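\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}

\newenvironment{pf}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\em Proof of #1. }}{\hfill $\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\overline{W}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Car}{\mathrm{Car}}

\title{Hyperbolic images, Dehn filling and sharp omnipotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that independent Morse elements of a torsion-free, virtually special cubulated group can be given any sufficiently large orders in a finite quotient. Thus the multiplicative constant in the definition of omnipotence can be removed. With torsion, the same holds under a normality condition, which cannot be omitted and is automatic for Fuchsian groups. The proof has two parts: a construction of homomorphisms from virtually special groups to cubulated hyperbolic groups, and a proof that all sufficiently long Dehn fillings of a cubulated hyperbolic group along virtually cyclic subgroups are cubulated.
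\end{abstract}

\section{Introduction}

\begin{defn}
Elements $g_1,\ldots,g_l$ of a group $G$ are \emph{independent} if they have infinite order and, for $i\neq j$, no non-zero power of $g_i$ is conjugate to a power of $g_j$. An independent tuple is \emph{omnipotent} if there is $\kappa\geq 1$ such that, for all positive integers $p_1,\ldots,p_l$, some homomorphism $\eta$ from $G$ to a finite group gives each $\eta(g_i)$ order $\kappa p_i$.
\end{defn}

Wise introduced omnipotence and established it for free groups \cite{wise00}. Bajpai proved it for surface groups \cite{bajpai}, Wilton for Fuchsian groups \cite{wilton}, and Bridson and Wilton for virtually free groups \cite{bw}. Wise's Malnormal Special Quotient Theorem extends it to all virtually special hyperbolic groups \cite{wisebook}. The most general result that we know is due to Shepherd \cite[Theorem 1.2]{shepherd}: independent convex elements of a virtually special cubulated group are omnipotent, and their images can be made to generate subgroups with pairwise trivial intersections.

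In each of these theorems, $\kappa$ records the orders of the $g_i$ in an auxiliary finite quotient, and nothing is asserted about orders that are not multiples of $\kappa$. One cannot ask for all orders, but one can ask for all large ones.

\begin{defn}
An independent tuple $g_1,\ldots,g_l$ is \emph{sharply omnipotent} if there is $n_0$ such that, for all $n_1,\ldots,n_l\geq n_0$, some homomorphism $\eta$ from $G$ to a finite group gives each $\eta(g_i)$ order $n_i$.
\end{defn}

Our main result is Theorem \ref{t:main}. It implies that \emph{in a torsion-free, virtually special cubulated group, every independent tuple of Morse elements is sharply omnipotent}. If there is torsion, it realizes all large orders $n_i$ for which $\langle g_i^{n_i}\rangle$ is normal in the commensurator of $\langle g_i\rangle$, and an example shows that this condition cannot be dropped. In a hyperbolic group every element of infinite order is Morse. So we obtain sharp omnipotence for all independent tuples in Fuchsian groups, in closed hyperbolic 3-manifold groups and, more generally than the latter, in torsion-free cubulated hyperbolic groups. The theorem also applies to Morse elements of right-angled Artin and Coxeter groups. It does not cover the convex elements in Shepherd's theorem that are not Morse; see Question \ref{q:convex}.

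For a torsion-free hyperbolic group, sharp omnipotence would follow if the quotients by large powers of the $g_i$ were residually finite. These quotients are hyperbolic, but hyperbolic groups need not be residually finite \cite{openai}. This leads to a question of Agol \cite[Problem 14]{agolicm} and Wise \cite[Problem 13.16]{wiseicm}.

\begin{qu}\label{q:aw}
Are all sufficiently long, peripherally finite Dehn fillings of a virtually special hyperbolic group virtually special?
\end{qu}

Lubotzky, Manning and Wilton gave counterexamples whose peripheral subgroups are non-abelian free groups \cite{lmw}. Theorem \ref{t:filling} shows that the answer is positive whenever the peripheral subgroups are virtually cyclic. The closest earlier result is the cubical small cancellation criterion of Futer and Wise \cite[Theorem 3.5]{fw}. With Agol's theorem, it can be used to treat torsion-free groups in which no non-zero power of any $g_i$ stabilizes a hyperplane, and in particular free and surface groups. The remaining difficulty is that $g_i$ may rotate the hyperplanes parallel to its axis. We remove such hyperplanes by bending, a device used for other purposes by Fioravanti and Hagen \cite{fh}. We then build an action that is relatively geometric in the sense of Einstein and Groves \cite{eg}. The idea of filling such an action comes from their work and that of Groves and Manning \cite{gm23}.

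To go beyond hyperbolic groups, Theorem \ref{t:image} maps an arbitrary virtually special cubulated group to a cubulated hyperbolic group, preserving given Morse elements together with their commensurators. The target is assembled from finite groups that retract onto one another. Inductive constructions of this kind appear in \cite{abjlms,otto,abo}; ours has to accommodate commuting generators and the original cube complex. We also use the canonical completion of Haglund and Wise \cite{hw}, in the form of Shepherd's imitator \cite{shepherd}.

Throughout, $o(g)$ is the order of $g$, and $E(g)$ is the commensurator of $\langle g\rangle$. If $g$ is Morse then $\langle g\rangle$ has finite index in $E(g)$.

\section{Hyperplanes and finite covers}

A group $G$ is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex $X$. It is a \emph{virtually special cubulated group} if, in addition, a subgroup of finite index acts freely on $X$ with special quotient. Such groups are residually finite \cite{hw}. By Agol's theorem \cite{agol}, every cubulation of a hyperbolic group is virtually special. In this section and the next, $G$ is a virtually special cubulated group acting on $X$.

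We use the path metric on the 1-skeleton of $X$, and standard facts about gates and the Helly property for convex subcomplexes. Distances to a hyperplane $J$ are measured from its carrier $\Car(J)$. We always subdivide, so that no element exchanges the two sides of a hyperplane. Every element of infinite order then translates along a geodesic, its \emph{axis}, on which it attains its minimal displacement \cite{haglund}.

A subgroup is \emph{convex} if it acts cocompactly on a convex subcomplex. Examples are the hyperplane stabilizers $G_J$ and their subgroups of finite index.

\begin{thm}[\cite{hw,reyes,shepherd}]\label{t:sep}
A product of at most three convex subgroups of $G$ is closed in the profinite topology.
\end{thm}

\begin{lem}\label{l:sep}
For each $R\geq 0$ there is a torsion-free normal subgroup $K$ of finite index with the following property. If $J,J'$ are hyperplanes, $k\in K$, and both $d(J,J')$ and $d(J,kJ')$ are at most $R$, then $k\in G_JG_{J'}$.
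\end{lem}
\begin{pf}
There are finitely many $G$-orbits of pairs with $d(J,J')\leq R$. For each pair, $\{h\in G\mid d(J,hJ')\leq R\}$ is a finite union of double cosets $G_JhG_{J'}$. By Theorem \ref{t:sep}, we can choose $K$ to miss all of these other than $G_JG_{J'}$.
\end{pf}

Call such a subgroup \emph{$R$-separating}. The \emph{type} of a hyperplane, or of an edge dual to it, is the $K$-orbit of the hyperplane. Let $\Gamma$ be the finite graph whose vertex set $V$ is the set of types, two types being adjacent if they have representatives that cross. Write $\lk(a)$ for the set of neighbours of $a\in V$.

\begin{rem}\label{r:sep}
In Lemma \ref{l:sep}, the pair $(J,kJ')$ is a translate of $(J,J')$. So two hyperplanes at distance at most $R$ coincide if they have the same type, and cross if they have adjacent types. In particular $\Gamma$ has no loops, the edges at a vertex of $X$ have distinct types, and two edges at a vertex span a square if their types are adjacent.
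\end{rem}

An element of infinite order is \emph{Morse} if every quasigeodesic with endpoints on its axis stays within a distance of the axis that depends only on the quasigeodesic constants. The next lemma is well known.

\begin{lem}\label{l:morse}
Let $g$ be Morse, with axis $\gamma$. The convex hull $Y$ of $\gamma$ lies in a bounded neighbourhood of $\gamma$. If $H$ is a hyperplane crossing $\gamma$, then $H\cap Y$ is bounded, $d(H,g^rH)\to\infty$ as $r\to\infty$, and for large $r$ only finitely many hyperplanes cross both $H$ and $g^rH$.
\end{lem}
\begin{pf}
The hull is obtained from $\gamma$ in at most $\dim X$ steps, each of which adjoins all geodesics between the vertices already present. This gives the first assertion. If $H\cap Y$ were unbounded then, by cocompactness, a non-zero power of $g$ would preserve $H$, and $\gamma$ would cross $H$ twice. The gate map to $Y$ shows that $\ell=d(H,g^rH)$ is realized by a geodesic $\sigma$ in $Y$, so $\ell\to\infty$.

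The bridge between the two carriers is the product of an interval, containing $\sigma$, with a convex subcomplex whose hyperplanes are those crossing both $H$ and $g^rH$. If there are infinitely many of these, then $\sigma$ is one side of an isometrically embedded $\ell\times\ell$ grid. The other three sides form a $(3,0)$-quasigeodesic at Hausdorff distance $\ell$ from $\sigma$. This is impossible for large $\ell$.
\end{pf}

\begin{prop}\label{p:distant}
Let $g_1,\ldots,g_l$ be Morse elements, with axes $\gamma_i$. Every finite-index subgroup of $G$ contains a $0$-separating subgroup $K$ for which there is a $G$-invariant set of pairs of types, called \emph{distant}, with the following properties.
\begin{enumerate}
\item The types in a distant pair are distinct and non-adjacent.
\item Let $A_i$ be the set of types of the edges of $\gamma_i$. Each element of $A_i$ belongs to a distant pair contained in $A_i$.
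\item If $\{a,a'\}$ is distant then $\lk(a)\cap\lk(a')$ contains no distant pair, and there is a bound on the length of the geodesics of $X$ whose edges all have types in $\lk(a)\cap\lk(a')$.
\end{enumerate}
\end{prop}
\begin{pf}
Let $\mathcal P$ be the set of $G$-translates of the pairs $(H,g_i^rH)$, where $H$ crosses $\gamma_i$ and $r$ is large. It consists of finitely many orbits. Call a hyperplane that crosses both members of a pair a \emph{transversal}. Fix $r_0$ as in Lemma \ref{l:morse}. For large $r$, the hyperplane $g_i^{r_0}H$ separates $H$ from $g_i^rH$, so every transversal of $(H,g_i^rH)$ is a transversal of $(H,g_i^{r_0}H)$. Hence there is $C$, independent of $r$, such that each pair in $\mathcal P$ has fewer than $C$ transversals, any two of them at distance at most $C$. Fix $r$ so that the members of each pair are more than $C$ apart. Let $R$ be the largest distance between the members of a pair, and let $K_1$ be $R$-separating.

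Let $(H,H')\in\mathcal P$, and let $\mathcal O$ be a $K_1$-orbit of hyperplanes containing no transversal of $(H,H')$. The set
\[
\{h\in G\mid \text{some member of $\mathcal O$ crosses both $H$ and $hH'$}\}
\]
does not contain $1$, and is a finite union of sets of the form $(K_1\cap G_H)\,G_J\,t\,G_{H'}$. By Theorem \ref{t:sep} it misses a normal subgroup of finite index. Choose a normal subgroup $K\leq K_1$ of finite index, inside the given subgroup, that does this for all $\mathcal O$ and for a representative of each orbit in $\mathcal P$. It then has the following property.
\begin{quote}
$(*)$ If $(H,H')\in\mathcal P$, then any hyperplane that crosses $K$-translates of both $H$ and $H'$ is a $K_1$-translate of a transversal of $(H,H')$.
\end{quote}

Take types with respect to $K$, and let the distant pairs be the types of the pairs in $\mathcal P$. Item 1 follows from Remark \ref{r:sep}, and item 2 is clear. Let $a,a'$ be the types of $(H,H')\in\mathcal P$, and put $B=\lk(a)\cap\lk(a')$. If $B$ contained a distant pair then, by $(*)$, some pair in $\mathcal P$ would have the form $(k_1T,k_2T')$, with $k_1,k_2\in K_1$ and $T,T'$ transversals of $(H,H')$. Remark \ref{r:sep} would give $d(k_1T,k_2T')=d(T,T')\leq C$, a contradiction. Finally, a geodesic of length $C$ with types in $B$ would, by $(*)$, cross two distinct hyperplanes in the same $K_1$-orbit. This also contradicts Remark \ref{r:sep}.
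\end{pf}

\section{Retractions and hyperbolic images}

\begin{thm}\label{t:image}
Let $g_1,\ldots,g_l$ be independent Morse elements of a virtually special cubulated group $G$. There is a homomorphism $\phi$ from $G$ to a cubulated hyperbolic group $\Delta$ such that the $\phi(g_i)$ are independent in $\Delta$ and
\[
E(\phi(g_i))=\phi(E(g_i))
\]
for each $i$, the left-hand side being taken in $\Delta$. Moreover, $\phi$ can be chosen to be injective on any given finite set.
\end{thm}

We shall map $G$ to a finite extension of a right-angled Coxeter group, and pass to a quotient in which every set of generators without a distant pair generates a finite group.

Fix $K$ as in Proposition \ref{p:distant}, and put $Q=G/K$. Let $W$ be the right-angled Coxeter group on $\Gamma$, in which adjacent types commute. For $\Lambda\subseteq V$, let $W_\Lambda$ be the subgroup generated by $\Lambda$, and let $\rho_\Lambda:W\to W_\Lambda$ be the retraction that kills the other generators. We abbreviate $\Lambda\smallsetminus\{a\}$ to $\Lambda-a$.

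Label the edges of $X$ by their types. The label $\lambda(x,y)\in W$ of a path from $x$ to $y$ depends only on $x$ and $y$. We have $\lambda(x,y)\lambda(y,z)=\lambda(x,z)$, and $\lambda$ is equivariant for the action of $G$ on $W$ through $Q$. Fixing a vertex $x_0$, we obtain a homomorphism
\[
G\to W\rtimes Q,\qquad h\mapsto\big(\lambda(x_0,hx_0),\,hK\big).
\]

Let $Y\subseteq X$ be a convex subcomplex. For a vertex $y$ of $Y$ and $s\in V$, let $y\cdot s$ be the other end of the edge of type $s$ at $y$ if $Y$ contains such an edge, and let $y\cdot s=y$ otherwise. Let $Y_i$ be the convex hull of $\gamma_i$.

\begin{lem}\label{l:imitate}
This rule defines a right action of $W$ on the vertices of $Y$. It commutes with the stabilizer of $Y$ in $K$, and $x\cdot\lambda(x,y)=y$ for all vertices $x,y$ of $Y$. If $Y=hY_i$ and $\Lambda$ omits some type in $hA_i$, then the orbits of $W_\Lambda$ in $Y$ have uniformly bounded diameter.
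\end{lem}
\begin{pf}
Let $s$ and $t$ be adjacent. If $Y$ has edges of both types at a vertex, then these span a square of $Y$, by Remark \ref{r:sep} and convexity. So $Y$ has a $t$-edge at one end of an $s$-edge if and only if it has one at the other end, and $y\cdot st=y\cdot ts$ in all cases. The next two assertions are immediate. For the last, we may take $h=1$. Let $H$ cross $\gamma_i$ and have type outside $\Lambda$. An orbit of $W_\Lambda$ cannot cross any translate of $H$ under $K\cap\langle g_i\rangle$. By Lemma \ref{l:morse}, these translates cut $Y_i$ into pieces of bounded diameter.
\end{pf}

Call $\Lambda\subseteq V$ \emph{small} if it contains no distant pair. Call it \emph{short} if it is small and there is a bound on the length of the geodesics with labels in $\Lambda$. Both properties pass to subsets. If $B$ is short then the orbits of $W_B$ on $X^0$ are finite.

We define normal subgroups $N_\Lambda\lhd W_\Lambda$, and quotients $\W_\Lambda=W_\Lambda/N_\Lambda$, by induction on $|\Lambda|$. First let $M_\Lambda\lhd W_\Lambda$ be the intersection of the kernels of the following homomorphisms and actions.
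\begin{enumerate}
\item[(a)] For each $\Theta\subsetneq\Lambda$, the map $W_\Lambda\to\W_\Theta$ induced by $\rho_\Theta$.
\item[(b)] For each pair of distinct non-adjacent $a,b\in\Lambda$, the natural map $W_\Lambda\to P/F^2$. Here
\[
P=\W_{\Lambda-a}*_{\W_{\Lambda-a-b}}\W_{\Lambda-b},
\]
$F$ is the intersection of the kernels of the retractions of $P$ onto its two factors, and $F^2$ is the subgroup generated by the squares in $F$.
\item[(c)] The actions on the vertices of all the translates $hY_i$.
\item[(d)] For each short $B\subsetneq\Lambda$, the action on $(K\backslash X^0)\times\W_B$ given by
\[
(Kx,f)\cdot w=\big(K(x\cdot w),\ f\,\rho_B(\lambda(x,x\cdot w))\big),
\]
where $x\cdot w$ is computed in $X$.
\end{enumerate}
If $\Lambda$ is small, put $N_\Lambda=M_\Lambda$. Otherwise, let $N_\Lambda$ be the normal closure in $W_\Lambda$ of the subgroups $N_\Theta$ with $\Theta\subsetneq\Lambda$.

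The next lemma is part of the same induction. Together with (a), it shows that $\W_\Theta$ is a retract of $\W_\Lambda$ for $\Theta\subseteq\Lambda$, so that (b) makes sense.

\begin{lem}\label{l:compatible}
If $\Theta\subseteq\Lambda$ then $N_\Theta\subseteq N_\Lambda\subseteq M_\Lambda$. If $\Lambda$ is small then $\W_\Lambda$ is finite.
\end{lem}
\begin{pf}
For the first assertion it suffices to show that $N_\Theta\subseteq M_\Lambda$ when $\emptyset\neq\Theta\subsetneq\Lambda$. Let $w\in N_\Theta$, so that $w\in M_\Theta$ by induction. We check each item.

For (a), if $\Theta'\subsetneq\Lambda$ then $\rho_{\Theta'}(w)=\rho_{\Theta\cap\Theta'}(w)\in N_{\Theta\cap\Theta'}\subseteq N_{\Theta'}$.

For (b), if $\Theta$ omits $a$ or $b$ then $w$ is trivial in $P$. Otherwise, the amalgam associated with $\Theta$ maps to the one associated with $\Lambda$, compatibly with the retractions. This map sends $F$ into $F$, and hence $F^2$ into $F^2$.

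Item (c) is immediate.

For (d), suppose first that $\Theta\not\subseteq B$. Since $\lambda(x,x\cdot w)\in W_\Theta$, item (d) for $B\cap\Theta\subsetneq\Theta$ gives $K(x\cdot w)=Kx$ and $\rho_B(\lambda(x,x\cdot w))\in N_{B\cap\Theta}\subseteq N_B$. Suppose instead that $\Theta\subseteq B$. Item (d) for $\emptyset\subsetneq\Theta$ gives $x\cdot w=kx$ with $k\in K$. Then $k$ preserves the finite set $x\cdot W_\Theta$, so $k=1$. In both cases $w$ acts trivially.

Now let $\Lambda$ be small. By induction, the maps in (a) and (d) have finite image. In (b), $P$ is an amalgam of finite groups and $F$ has finite index, so $P/F^2$ is finite. Since $\Lambda$ omits a type from every $hA_i$, the orbits in (c) have bounded size by Lemma \ref{l:imitate}. As $W_\Lambda$ is finitely generated, these actions factor through a single finite quotient.
\end{pf}

Put $\W=\W_V$. The construction is invariant under $Q$, which therefore acts on $\W$. We regard each $\W_\Lambda$ as a subgroup of $\W$, with retraction $\rho_\Lambda$. The retractions show that $\W_\Lambda\cap\W_\Theta=\W_{\Lambda\cap\Theta}$. They also show that each $u\in\W$ has a \emph{support} $\supp(u)$, the unique smallest set $A$ such that $u$ is conjugate into $\W_A$. If $u\in\W_\Lambda$ then the conjugating element can be taken in $\W_\Lambda$.

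If $\{c,c'\}\subseteq\Lambda$ is distant, then every small subset of $\Lambda$ omits $c$ or $c'$. Hence
\begin{equation}\label{e:split}
\W_\Lambda=\W_{\Lambda-c}*_{\W_{\Lambda-c-c'}}\W_{\Lambda-c'}.
\end{equation}
Let $T_{c,c'}$ be the Bass--Serre tree of this splitting for $\Lambda=V$. An element is hyperbolic on $T_{c,c'}$ if and only if its support contains both $c$ and $c'$.

The purpose of item (b) is to prevent new commutation relations.

\begin{lem}\label{l:girth}
Let $a,b\in V$ be distinct and non-adjacent. If $y\in\W_{V-a}$ commutes with $u\in\W_{V-b}$, then $y$ or $u$ lies in $\W_{V-a-b}$.
\end{lem}
\begin{pf}
Take $P$ and $F$ as in (b) with $\Lambda=V$, and let $T$ be the Bass--Serre tree of $P$. The group $F$ acts freely on $T$. It contains no element of syllable length two, since such an element survives under the retractions. So the bipartite graph $F\backslash T$ has no multiple edges.

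Suppose that neither $y$ nor $u$ lies in $\W_{V-a-b}$. Their commutator in $P$ is then cyclically reduced of length four. It lies in $F^2$, because $\W$ maps to $P/F^2$. So it represents an immersed loop of length four in $F\backslash T$ that is trivial in $H_1(F\backslash T;\Z/2)=F/F^2$. But such a loop is embedded, a contradiction.
\end{pf}

\begin{lem}\label{l:commute}
Let $u\in\W_A$, and let $\{c,c'\}\subseteq\supp(u)$ be distant. If $y\in\W$ commutes with $u$ and $\rho_A(y)=1$, then $y\in\W_{A\cup(\lk(c)\cap\lk(c'))}$.
\end{lem}
\begin{pf}
Let $e$ be the base edge of $T_{c,c'}$. The axis of $u$ lies in the subtree $\W_Ae$, and is preserved by $y$. The map $we\mapsto\rho_A(w)e$ retracts $T_{c,c'}$ onto this subtree and is $\rho_A$-equivariant, so $y$ fixes the axis pointwise. The statement is unaffected by conjugation by $\W_A$, so we may assume that $y$ fixes $e$; that is, $y\in\W_{V-c-c'}$.

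Let $b\notin A$ be non-adjacent to $c$. Then $u$ lies in $\W_{V-b}$ but not in $\W_{V-b-c}$, so Lemma \ref{l:girth} gives $y\in\W_{V-b}$. The same holds if $b\notin A$ is non-adjacent to $c'$. Now intersect over all such $b$.
\end{pf}

We need two combination theorems. An amalgam of hyperbolic groups over a subgroup quasiconvex in both is hyperbolic if the segments of some fixed length in its Bass--Serre tree have finite stabilizers \cite{bf,dahmani}. A hyperbolic amalgam of two virtually special hyperbolic groups over a quasiconvex subgroup is virtually special \cite[Theorem 13.3]{wisebook}. We also use the fact that a virtually cubulated hyperbolic group is cubulated \cite{bergeronwise,wisebook}.

\begin{prop}\label{p:hyperbolic}
The group $\W$ is hyperbolic and virtually special.
\end{prop}
\begin{pf}
We prove this for every $\W_\Lambda$, by induction. If $\Lambda$ is small then $\W_\Lambda$ is finite. Otherwise, choose a distant pair $\{a,a'\}\subseteq\Lambda$, put $\Theta=\Lambda-a-a'$, and consider the corresponding splitting (\ref{e:split}). The edge group $\W_\Theta$ is a retract of $\W_\Lambda$, so it is quasiconvex in any hyperbolic group $\W_{\Lambda'}$ with $\Theta\subseteq\Lambda'\subseteq\Lambda$. It therefore suffices to show that segments of length three have finite stabilizers.

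We may take the edges of the segment to be $ye$, $e$ and $y'e$, where $e$ is the base edge, $y\in\W_{\Lambda-a'}\smallsetminus\W_\Theta$ and $y'\in\W_{\Lambda-a}\smallsetminus\W_\Theta$. Multiplying on the right by elements of $\W_\Theta$, we arrange that $\rho_\Theta(y)=\rho_\Theta(y')=1$. If $u\in\W_\Theta$ fixes $ye$, then $y^{-1}uy=\rho_\Theta(y^{-1}uy)=u$. So the stabilizer of the segment commutes with $y$, and likewise with $y'$.

Suppose that this stabilizer is infinite. Since $\W_\Theta$ is hyperbolic, it contains an element $u$ of infinite order. After conjugating by $\W_\Theta$, we have $u\in\W_A$ with $A=\supp(u)\subseteq\Theta$. The set $A$ is not small, so it contains a distant pair $\{c,c'\}$. As $y\notin\W_{V-a}$, Lemma \ref{l:commute} gives $a\in\lk(c)\cap\lk(c')$. The same argument with $y'$ gives $a'\in\lk(c)\cap\lk(c')$. This contradicts Proposition \ref{p:distant}.
\end{pf}

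The group $\W\rtimes Q$ may contain unwanted elements that commute with a power of the image of $g_i$. Items (c) and (d) allow us to exclude them in a subgroup of finite index.

\begin{pfof}{Theorem \ref{t:image}}
Let $\phi:G\to\W\rtimes Q$ be the induced homomorphism. Its kernel lies in $K$, which can be chosen to miss any finite set of non-trivial elements. By Lemma \ref{l:compatible}, the actions in (c) and (d) descend to $\W$. Let $I\leq\W$ consist of the elements that, for every short $B$, are killed by $\rho_B$ and act trivially on $(K\backslash X^0)\times\W_B$. This is a normal subgroup of finite index in $\W\rtimes Q$. Put $\Delta=I\phi(G)$. By Proposition \ref{p:hyperbolic}, $\Delta$ is hyperbolic and cubulated.

Let $z\in K$ be a non-zero power of $g_i$, let $x$ be a vertex of $\gamma_i$, and put $u=\lambda(x,zx)$ and $A=A_i$. Then $\phi(z)$ is conjugate to $u$, and $x\cdot u^n=z^nx$ in $Y_i$. So $u$ has infinite order in $\W$. Moreover $\supp(u)=A$, because $u\in\W_A$ and, by Lemma \ref{l:imitate}, conjugates of $\W_{A-c}$ have bounded orbits in $Y_i$ for all $c\in A$.

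Suppose now that $d\in\Delta$ conjugates $\phi(g_j^q)$ to $\phi(g_i^p)$, where $p,q\neq 0$. It suffices to find $h'\in G$ with $\phi(h')=d$ that conjugates a non-zero power of $g_j$ to a power of $g_i$. Passing to multiples of $p$ and $q$, we may assume that $z=g_i^p$ and $g_j^q$ lie in $K$. Write $d=\iota\phi(h)$ with $\iota\in I$. Choose a vertex $x'$ of $h\gamma_j$, and put
\[
z'=hg_j^qh^{-1},\qquad u'=\lambda(x',z'x'),\qquad w=\lambda(x,x_0)\,\iota\,\lambda(x_0,x').
\]
Then $wu'w^{-1}=u$ in $\W$, and $w\in I\lambda(x,x')$.

We first compare $u$ and $u'$ in $W$. Read along the axes, they are words whose lengths are the translation lengths $\ell$ and $\ell'$ of $z$ and $z'$. Let $v=x\cdot w$, computed in $Y_i$. Then
\[
v\cdot u'=x\cdot uw=(zx)\cdot w=zv.
\]
Since $d(v,zv)\geq\ell$, we obtain $\ell'\geq\ell$. The symmetric argument in $hY_j$ gives $\ell\geq\ell'$. So each letter of $u'$ moves the vertex to which it is applied, and $u'=\lambda(v,zv)$ in $W$. Put $\delta=\lambda(x,v)\in W_A$. Then $u'=\delta^{-1}u\delta\in W_A$, and the element $y=\delta^{-1}w$ of $\W$ commutes with $u'$ and fixes $v$.

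Next we locate $y$. Since $\W$ is hyperbolic, $y^s=(u')^t$ for some $s>0$ and some $t$. Applying both sides to $v$ gives $v=z^tv$, so $t=0$ and $y$ has finite order. Hence $\rho_A(y)$ has finite order and commutes with $u'$. For each distant pair $\{c,c'\}\subseteq A$, it therefore fixes the axis of $u'$ in $T_{c,c'}$, so its support contains neither $c$ nor $c'$. These pairs cover $A$, so $\rho_A(y)=1$. Applying Lemma \ref{l:commute} to all of them gives $y\in\W_{A\cup B}$, where $B$ is the set of types adjacent to every element of $A$. As $\W_A$ commutes with $\W_B$ and $\rho_A(y)=1$, we conclude that $y\in\W_B$. By Proposition \ref{p:distant}, $B$ is short.

Finally we lift $y$ to $X$. Represent $y$ by a word in $B$, and let $v'$ be the image of $v$ under this word, computed in $X$. Put $\beta=\lambda(v,v')\in W_B$. We also have $y\in I\lambda(v,x')$. Computing $(Kv,1)\cdot y$ in $(K\backslash X^0)\times\W_B$ in both ways gives
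\[
(Kv',\beta)=\big(Kx',\rho_B(\lambda(v,x'))\big)=(Kx',y).
\]
So $v'=kx'$ for some $k\in K$, and $\beta=y$ in $\W$. Put $h'=kh$. In $\W$ we have
\[
\lambda(x_0,v')=\lambda(x_0,x)\,\delta y=\iota\,\lambda(x_0,x'),\qquad \lambda(v',h'x_0)=\lambda(x',hx_0),
\]
and therefore $\phi(h')=\iota\phi(h)=d$. In $W$, the element $\beta$ commutes with $u'$, so
\[
\lambda(v',zv')=\beta^{-1}u'\beta=u'=\lambda(v',kz'k^{-1}v').
\]
By Lemma \ref{l:imitate}, $zv'=kz'k^{-1}v'$. Since $K$ acts freely, $g_i^p=h'g_j^q(h')^{-1}$, as required.
\end{pfof}

\section{Dehn filling}

\begin{thm}\label{t:filling}
Let $g_1,\ldots,g_l$ be independent elements of a cubulated hyperbolic group $\Delta$, and put $E_i=E(g_i)$. There is a finite set $S\subseteq\Delta\smallsetminus\{1\}$ with the following property. If $N_i\lhd E_i$ are subgroups of finite index that miss $S$, then
\[
\overline\Delta=\Delta/\langle\!\langle N_1,\ldots,N_l\rangle\!\rangle
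\]
is hyperbolic and cubulated, and each $E_i/N_i$ embeds in $\overline\Delta$. If also $N_i\leq\langle g_i\rangle$ for all $i$, then the images of the $\langle g_i\rangle$ have pairwise trivial intersections.
\end{thm}

The idea is to find an action on a CAT(0) cube complex in which the $E_i$ are vertex stabilizers. Filling then changes only the links of the corresponding vertices.

Let $X$ be a cubulation of $\Delta$. In this section, an \emph{axis} is a translate of a chosen axis $\gamma_i$ of some $g_i$. Two axes with a common end have the same ends. Let $\partial^2$ be the space of ordered pairs of distinct points of $\partial\Delta$, on which $\Delta$ acts cocompactly. The pairs of ends of axes form a closed, discrete subset $\mathcal A\subseteq\partial^2$.

\begin{defn}
A \emph{cut} is a set $U$ of vertices of $X$ whose \emph{frontier}, the union of the edges with exactly one end in $U$, is non-empty, quasiconvex and cocompact under the stabilizer of $U$. The \emph{limit set} of the cut is that of its frontier.
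\end{defn}

The complement of the limit set splits into two open subsets of $\partial\Delta$, according to whether geodesic rays eventually lie in $U$ or outside it. The cut \emph{separates} two points if one lies in each of these sets. A half-space of $X$ is a cut.

\begin{thm}[\cite{sageev}; see also \cite{bergeronwise}]\label{t:sageev}
Given finitely many cuts, $\Delta$ acts cocompactly on a CAT(0) cube complex $C$ whose hyperplanes correspond equivariantly to the translates of the partitions $\{U,X^0\smallsetminus U\}$. There is an equivariant map $X^0\to C^0$ under which the distance between the images of two vertices is the number of these partitions that separate them.
\end{thm}

In particular, an element of infinite order has unbounded orbits in $C$ if a translate of one of the cuts separates its fixed points in $\partial\Delta$.

\begin{rem}\label{r:hyperplane}
Any $\xi\in\partial\Delta$ is separated by a single hyperplane from any finite set of other points. Indeed, the hyperplanes crossing a ray to $\xi$ leave every bounded set, so the limit sets of their outer half-spaces shrink to $\xi$. Since $X$ is uniformly locally finite, only finitely many hyperplanes have $\xi$ in their limit sets.
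\end{rem}

Our first aim is to remove the hyperplanes that run parallel to an axis. We shall bend them along a family of the following kind.

\begin{lem}\label{l:sparse}
Let $H$ be a hyperplane, let $x$ be a vertex of $\Car(H)$ and let $R\geq 0$. There is a set $\mathcal S$ of hyperplanes, containing $H$ and invariant under a subgroup of finite index, such that:
\begin{enumerate}
\item two distinct members of $\mathcal S$ either cross or are more than $R$ apart;
\item every axis crosses a member of $\mathcal S$; and
\item $H$ is the only member of $\mathcal S$ within distance $R$ of $x$.
\end{enumerate}
\end{lem}
\begin{pf}
Co-orient the hyperplanes $\Delta$-invariantly. For each $i$, choose a hyperplane $J_i$ crossing $\gamma_i$. The elements that carry $J_i$ to a hyperplane crossing $\gamma_i$ in the opposite direction form finitely many double cosets $\langle g_i\rangle t\Delta_{J_i}$, none containing $1$. By Theorem \ref{t:sep}, there is an $R$-separating subgroup $K$ that misses all of them. We take types with respect to $K$.

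For a type $a$ and a vertex $y$, let $\theta_a(y)$ be the signed number of edges of type $a$ on a path from $x$ to $y$. Each $k\in K$ changes $\theta_a$ by adding a constant $\theta_a(k)$, and this defines a homomorphism $K\to\Z$. Each axis $\gamma$ is translated by an element $z_\gamma\in K$ with translation length at most some uniform constant $M$. By the choice of $K$, we have $\theta_a(z_\gamma)\neq 0$ for some $a$.

Let $e$ range over the single types and the pairs of distinct non-adjacent types. Put $f_e=\theta_a$ if $e=\{a\}$, and $f_e=\theta_a+(M+1)\theta_b$ if $e=\{a,b\}$, ordering each pair arbitrarily. If $a\in e$ and $\theta_a(z_\gamma)\neq 0$ then $0<|f_e(z_\gamma)|\leq M(M+2)$. If $J$ has type in $e$, then no hyperplane with type in $e$ crosses $J$. So $f_e$ takes a constant value $f_e(J)$ on the negative side of $\Car(J)$.

Choose distinct odd primes $p_e$, large compared with $M$ and $R$. Let $a_0$ be the type of $H$, and choose residues $t_{e,a}$ modulo $p_e$, for $a\in e$, so that:
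\begin{itemize}
\item $t_{e,a_0}\equiv f_e(H)$ whenever $a_0\in e$;
\item $t_{e,a}-t_{e,b}\equiv (p_e\pm 1)/2$ if $e=\{a,b\}$; and
\item $t_{e,a}\equiv (p_e+1)/2$ if $e=\{a\}$ and $a\neq a_0$.
\end{itemize}
A hyperplane $J$ of type $a$ belongs to $\mathcal S$ if $f_e(J)\equiv t_{e,a}$ modulo $p_e$ for every $e$ containing $a$. This set contains $H$ and is invariant under a subgroup of finite index in $K$.

Item 1 holds for equal or adjacent types by Remark \ref{r:sep}. For non-adjacent types it holds because $f_e$ is $(M+1)$-Lipschitz. Item 3 follows in the same way, using $\theta_a(x)=0$ for $a\neq a_0$. For item 2, choose $a$ with $\theta_a(z_\gamma)\neq0$, and a hyperplane $J$ of type $a$ crossing $\gamma$. We have $f_e(z_\gamma^nJ)=f_e(J)+nf_e(z_\gamma)$, and $f_e(z_\gamma)$ is a unit modulo $p_e$ whenever $a\in e$. By the Chinese Remainder Theorem, $z_\gamma^nJ\in\mathcal S$ for some $n$.
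\end{pf}

We use the following notation twice. Let $\mathcal S$ be a set of hyperplanes and $x$ a vertex. Let $D$ be the convex subcomplex spanned by the vertices not separated from $x$ by any member of $\mathcal S$. A \emph{face} of $D$ is a hyperplane $J\in\mathcal S$ dual to an edge leaving $D$, and $J^+$ is its half-space not containing $D$.

\begin{prop}\label{p:bend}
There is a cubulation of $\Delta$ in which no hyperplane has an end of an axis in its limit set.
\end{prop}
\begin{pf}
We show that any two distinct points $\xi,\eta\in\partial\Delta$ are separated by a cut whose limit set contains no end of an axis. This suffices. By cocompactness, the translates of finitely many such cuts then separate all pairs in $\partial^2$. In the action given by Theorem \ref{t:sageev}, vertex stabilizers are torsion groups, hence finite, and the hyperplane stabilizers have the limit sets of the cuts.

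Let $H$ be a hyperplane separating $\xi$ from $\eta$, and let $\alpha$ be a geodesic from $\xi$ to $\eta$. Let $x$ be an end of the edge where $\alpha$ crosses $H$. Take $\mathcal S$ from Lemma \ref{l:sparse}, with $R$ large, and form $D$. Let $\mathcal F$ be the set of faces that can be joined to $H$ by a chain of faces, each crossing the next, and put
\[
U=\bigcup_{J\in\mathcal F}J^+.
\]

The frontier of $U$ consists of the edges that leave $D$ and are dual to members of $\mathcal F$. To see this, consider an edge from $v\notin U$ into $J^+$, where $J\in\mathcal F$. If $v\notin D$, then some face $J'\neq J$ separates $v$ from $D$, and hence from $D\cap\Car(J)$. So $J'$ crosses $J$ and $v\in U$, a contradiction.

An element that preserves $\mathcal S$ and carries one frontier edge, oriented out of $D$, to another must preserve $D$ and $\mathcal F$. So the frontier is cocompact under the stabilizer of $U$.

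To prove quasiconvexity, let $J_0,\ldots,J_k$ be a shortest chain between two members of $\mathcal F$, and put $C_s=D\cap\Car(J_s)$. Consecutive $C_s$ intersect, by the Helly property, and $d(C_{s-1},C_{s+1})>R$. Given $p_0\in C_0$ and $p_{k+1}\in C_k$, let $p_s$ be the gate of $p_{s-1}$ in $C_s$, for $1\leq s\leq k$. Then $p_s\in C_{s-1}\cap C_s$. Each path $[p_{s-1},p_s][p_s,p_{s+1}]$ is a geodesic, and all but the first and last segments are longer than $R$. So these segments form an $R$-local geodesic in $\bigcup C_s$. For large $R$, it follows that the frontier is quasiconvex, with a constant $\mu$ independent of $R$. Thus $U$ is a cut.

Every axis crosses infinitely many members of $\mathcal S$ in each direction, so its distance from $D$ tends to infinity in each direction. Its ends therefore lie outside the limit set of $U$.

Finally, choose $R_1$ so that the two points of $\alpha$ at distance $R_1$ from $x$ are much further than $\mu$ from $H$, and take $R$ much larger than $R_1+\mu$. Near $x$, all frontier edges are dual to $H$, so these two points are far from the frontier. By quasiconvexity, $\alpha$ does not return to the frontier beyond them, and its ends are not in the limit set. So $\alpha$ crosses the frontier exactly once, and $U$ separates $\xi$ from $\eta$.
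\end{pf}

From now on, $X$ is a cubulation as in Proposition \ref{p:bend}. Since there are finitely many orbits of axes and hyperplanes, we have \emph{bounded overlaps}: for each $r$, the $r$-neighbourhood of an axis meets each carrier, and each axis with different ends, in a set of diameter bounded in terms of $r$.

Say that a cut \emph{respects the axes} if its limit set contains no end of an axis and it separates no pair in $\mathcal A$.

\begin{prop}\label{p:respect}
Every pair $(\xi,\eta)\in\partial^2\smallsetminus\mathcal A$ is separated by a cut that respects the axes.
\end{prop}
\begin{pf}
If $\eta$ is an end of an axis, let $\eta'$ be the other end; otherwise let $\eta'=\eta$. Choose a hyperplane $H$ that separates $\xi$ from both $\eta$ and $\eta'$, and a vertex $x\in\Car(H)$ on the side of $\eta$. Let $K$ be $R$-separating, with $R$ large, and form $D$ from $\mathcal S=KH$. The faces are more than $R$ apart, so the half-spaces $J^+$ are disjoint.

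An axis that crosses one member of $\mathcal S$ crosses infinitely many in each direction. Hence each axis lies in $D$, or lies in a single $J^+$, or passes through $D$ from $J^+$ to $(J')^+$ for distinct faces $J,J'$. In the last case, call $J$ and $J'$ \emph{linked}. The segment of the axis between them has length greater than $R$, and bounded above in terms of $K$. Let $\mathcal F$ be the set of faces joined to $H$ by a chain of links, and put $U=\bigcup_{J\in\mathcal F}J^+$. The frontier consists of the edges dual to members of $\mathcal F$, and it is cocompact as before.

A shortest chain of links joins any two vertices of the frontier by a \emph{broken path}
\[
\tau_0\sigma_1\tau_1\cdots\sigma_k\tau_k,
\]
where the $\tau_s$ are geodesics in carriers and the $\sigma_s$ are linking segments. Consecutive $\sigma_s$ lie on axes with different ends, since they link different pairs of faces. By bounded overlaps, the subpaths of the form $\tau\sigma$, $\sigma\tau$ and $\sigma\tau\sigma$ are quasigeodesics with constants independent of $R$. Every subpath of length at most $R$ lies in one of these. By the local-to-global principle \cite{cdp}, for large $R$ broken paths are quasigeodesics with constants independent of $R$. They stay within a bounded distance of the frontier, so $U$ is a cut.

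We check that $U$ respects the axes. If a ray of an axis lies in $J^+$, its distance from $D$ tends to infinity, so its end is not in the limit set of $U$. By the definition of $\mathcal F$, no axis has one such ray in $U$ and the other outside $U$. It remains to consider an axis $\gamma\subseteq D$. If an end of $\gamma$ were in the limit set, then arbitrarily long subpaths of broken paths would lie in a neighbourhood of $\gamma$ whose radius is independent of $R$. But $\gamma$ crosses no face, so its ends differ from those of any linking axis. Thus each $\sigma_s$ and $\tau_s$ meets this neighbourhood in a set of diameter at most some $c$ independent of $R$. If $R>c$, such a subpath contains no whole $\sigma_s$ and has length at most $3c$, a contradiction.

Rays to $\xi$ go deep into $H^+\subseteq U$. It remains to show that $\eta$ is not in the limit set, and that a ray $\alpha$ from $x$ to $\eta$ eventually lies outside $U$. Suppose otherwise. Then either $\alpha$ crosses a member of $\mathcal F$ other than $H$, or $\eta$ is a limit of vertices on the carriers of such members. In both cases there is a broken path from $x$ in which $\tau_0$, and an initial segment of $\sigma_1$ of length $R$, stay close to $\alpha$, with constants independent of $R$. Since $\eta$ is not in the limit set of $H$, the length of $\tau_0$ is bounded independently of $R$. So $\sigma_1$ lies on one of finitely many axes that cross $H$ and meet a fixed ball about $x$. None of these ends at $\eta$, because $\eta$ and $\eta'$ are on the same side of $H$. Each of them therefore stays close to $\alpha$ for only a bounded length, which is a contradiction for large $R$.
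\end{pf}

\begin{prop}\label{p:relative}
The group $\Delta$ acts cocompactly on a CAT(0) cube complex $C$ with vertices $v_1,\ldots,v_l$ such that $v_i$ has stabilizer $E_i$, and every cube other than a translate of some $v_i$ has finite stabilizer.
\end{prop}
\begin{pf}
We first find finitely many cuts, respecting the axes, whose translates separate every pair in $\partial^2\smallsetminus\mathcal A$. Let $g=g_i$ have fixed points $g^\pm$, and let $Z$ be a compact set whose $\langle g\rangle$-translates cover $\partial\Delta\smallsetminus\{g^\pm\}$. By Proposition \ref{p:respect} and compactness, there are finitely many cuts and a neighbourhood $O$ of $\{g^\pm\}$ such that each point of $Z$ is separated from all of $O$ by one of the cuts. Suppose that $(\xi,\eta)$ is close to $(g^-,g^+)$ and that $\eta\neq g^+$. Then $g^{-n}\eta\in Z$ for some $n>0$, while $g^{-n}\xi\in O$. So a translate of one of the cuts separates $\xi$ from $\eta$. The case $\xi\neq g^-$ is symmetric.

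Do this for each $i$, and let $\Omega\subseteq\partial^2$ be the closed invariant set of pairs that no translate of these cuts separates. We have shown that the points of $\mathcal A$ are isolated in $\Omega$. So $\Omega\smallsetminus\mathcal A$ is closed, and hence cocompact. By Proposition \ref{p:respect}, finitely many further cuts separate all of its pairs.

Let $C$ be given by Theorem \ref{t:sageev}. Any element of infinite order with bounded orbits in $C$ has its pair of fixed points in $\mathcal A$, so it lies in a conjugate of some $E_i$. It preserves no hyperplane of $C$, because the limit sets of the cuts miss the ends of axes. So cubes of positive dimension have finite stabilizers, and an element of infinite order fixes at most one point. Vertex stabilizers are elementary, because the pairs of fixed points of elements of a non-elementary subgroup accumulate in $\partial^2$, whereas $\mathcal A$ is closed and discrete.

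It remains to show that $E_i$ fixes a point. The translates of the cuts whose frontiers meet $\gamma_i$ fall into finitely many $\langle g_i\rangle$-orbits. Each of these frontiers meets $\gamma_i$ in a bounded set, and both tails of $\gamma_i$ lie on the same side. So a cut that separates two vertices of $\gamma_i$ has a frontier edge within a bounded distance of one of them, and there are boundedly many such cuts. Hence $E_i$ has bounded orbits in $C$ and fixes a point, which must be a vertex $v_i$. Its stabilizer is elementary and contains $E_i$, so it equals $E_i$.
\end{pf}

\begin{pfof}{Theorem \ref{t:filling}}
Put $N=\langle\!\langle N_1,\ldots,N_l\rangle\!\rangle$. The group $\Delta$ is hyperbolic relative to the $E_i$. By the Dehn filling theorem \cite{osin,gm08}, we can choose $S$ so that $\overline\Delta$ is hyperbolic, $N\cap E_i=N_i$, and $N$ misses any prescribed finite set of non-trivial elements. In particular, we can arrange that $N$ meets all the finite cube stabilizers in Proposition \ref{p:relative} trivially.

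The link $L_i$ of $v_i$ is a locally finite flag complex on which $E_i$ acts properly and cocompactly. Since $N_i$ is normal, we can enlarge $S$ so that every non-trivial element of $N_i$ moves every vertex of $L_i$ a distance at least four. Then $N_i\backslash L_i$ is a flag simplicial complex.

The link of each vertex of the cube complex $N\backslash C$ is now either a link of $C$ or some $N_i\backslash L_i$, so it is flag. Since $N$ is generated by elements with fixed points, $N\backslash C$ is simply connected \cite{armstrong}. It is therefore CAT(0). The group $\overline\Delta$ acts on it cocompactly with finite stabilizers, so $\overline\Delta$ is cubulated.

Finally, suppose that $N_i\leq\langle g_i\rangle$, and that the image of $g_i^k$ lies in the image of $\langle g_j\rangle$ for some $j\neq i$. This element fixes the images of $v_i$ and $v_j$, which are distinct by independence. So it fixes the geodesic between them, and hence a point of $N_i\backslash L_i$. Thus some element of $g_i^kN_i\subseteq\langle g_i\rangle$ preserves a cube of $C$ of positive dimension. That element has finite order and so is trivial, which gives $g_i^k\in N_i$.
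\end{pfof}

By Agol's theorem, this answers Question \ref{q:aw} positively for virtually cyclic peripheral subgroups.

\section{Omnipotence}

The main theorem now follows by composing the two constructions.

\begin{thm}\label{t:main}
Let $g_1,\ldots,g_l$ be independent Morse elements of a virtually special cubulated group $G$. There is an integer $n_0$ with the following property. If $n_1,\ldots,n_l\geq n_0$ and $\langle g_i^{n_i}\rangle$ is normal in $E(g_i)$ for each $i$, then there is a homomorphism $\eta$ from $G$ to a finite group such that
\[
o(\eta(g_i))=n_i
\]
for each $i$, and $\langle\eta(g_i)\rangle\cap\langle\eta(g_j)\rangle=1$ for $i\neq j$.
\end{thm}
\begin{pf}
Let $\phi:G\to\Delta$ be given by Theorem \ref{t:image}, and let $S$ be the finite set given by Theorem \ref{t:filling} for the elements $\phi(g_i)$. Choose $n_0$ so that $N_i=\langle\phi(g_i)^{n_i}\rangle$ misses $S$ whenever $n_i\geq n_0$. Since $E(\phi(g_i))=\phi(E(g_i))$, the subgroup $N_i$ is normal in $E(\phi(g_i))$. In $\overline\Delta$, the images of the $g_i$ therefore have orders $n_i$ and generate subgroups with pairwise trivial intersections. The group $\overline\Delta$ is hyperbolic and cubulated, so it is residually finite. Choose a finite quotient in which the union of these cyclic subgroups embeds.
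\end{pf}

Some $\kappa\geq n_0$ makes every $\langle g_i^\kappa\rangle$ normal in $E(g_i)$, and so does any multiple of $\kappa$. Thus Theorem \ref{t:main} contains omnipotence in its usual form for Morse elements. If $E(g_i)$ is infinite cyclic or infinite dihedral, the normality condition holds for every $n_i$.

\begin{cor}
In a torsion-free, virtually special cubulated group, every independent tuple of Morse elements is sharply omnipotent. In particular, every independent tuple in a torsion-free cubulated hyperbolic group is sharply omnipotent.
\end{cor}

A finitely generated Fuchsian group is hyperbolic and cubulated, and its infinite virtually cyclic subgroups are cyclic or dihedral. So we can remove the constant from the main theorem of \cite{wilton}.

\begin{cor}
Every independent tuple in a finitely generated Fuchsian group is sharply omnipotent.
\end{cor}

\begin{rem}
None of the restrictions in Theorem \ref{t:main} can simply be deleted.
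\begin{enumerate}
\item The threshold $n_0$ must depend on the elements. In the free group on $a,b$, the independent elements $a$, $b$ and $a^mb^m$ cannot have orders $m$, $m$ and $n$ with $n>1$.
\item Normality is needed even for one element of a virtually free group. Amalgamate the alternating groups $A_5$ and $A_6$ along the subgroup generated by $c=(1\,2\,3)$. Let $g$ be the product of $(1\,2)(4\,5)\in A_5$ and $(4\,5\,6)\in A_6$. Then $g$ has infinite order and inverts $c$. If $\eta(g)$ has odd order then $\eta(c)=1$, so $\eta$ kills both simple factors and is trivial.
\item Independence alone is not enough, as the elements $(1,0)$, $(0,1)$ and $(1,1)$ of $\Z^2$ show \cite{shepherd}.
\end{enumerate}
\end{rem}

Morse elements are convex, by Lemma \ref{l:morse}, but a convex element need not be Morse. Shepherd's theorem suggests a further extension, which we have not proved. Our method cannot give it directly, since two commuting independent elements cannot remain independent in a hyperbolic group.

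\begin{qu}\label{q:convex}
Does Theorem \ref{t:main} hold for all independent tuples of convex elements?
\end{qu}

\end{document}
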